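\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumps}[theorem]{Assumptions}
\newtheorem{subsec}[theorem]{}

\newcommand{\Oq}{\mathcal O_q}
\newcommand{\kx}{k^\times}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bbA}{\mathbb A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calO}{\mathcal O}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frp}{\mathfrak p}
\newcommand{\fru}{\mathfrak u}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfS}{\mathsf S}
\newcommand{\Atil}{\widetilde A}
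\newcommand{\Itil}{\widetilde I}
\newcommand{\Rtil}{\widetilde R}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title[Zariski topologies for all values of the parameter]{Zariski topologies on spectra of quantum groups and quantum matrices for all values of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Goodearl proposed a formula for gluing together the torus strata of the prime spectrum of a quantum algebra. They proved it for $\Oq(GL_2)$, $\Oq(SL_3)$ and $\Oq(M_2)$ when $q$ is not a root of unity. The exact set of parameters $q$ for which the formula holds is determined here, in any characteristic, for all simply connected simple groups, general linear groups and matrix spaces. For $SL_2$, $GL_2$ and matrices with one row or column it always holds. In every other case it holds if and only if $q$ is not a root of unity of even order at least $4$. At roots of unity of odd order, the prime spectrum of a quantum group is shown to be determined by finitely many affine varieties and morphisms between them.
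\end{abstract}

\maketitle

\section{Introduction}

A torus $H$ acting rationally on a noetherian algebra $A$ cuts $\spec A$ into strata, each a copy of the spectrum of a commutative Laurent polynomial ring. To recover the Zariski topology, one must also know how a closed subset of one stratum accumulates on another. Brown and Goodearl \cite[Conjecture 3.11]{BG2} proposed an answer in terms of homomorphisms between central subalgebras of localizations. We call it the \emph{gluing formula}. They proved it for $\Oq(GL_2)$, $\Oq(SL_3)$ and $\Oq(M_2)$, with $q$ not a root of unity.

Their conjecture concerns algebras with finitely many $H$-prime ideals. The formula itself makes sense without that restriction, so one can ask for which $q$ it is true. We give the complete answer for the standard families (Theorems \ref{groups} and \ref{matrices}).

\begin{quote}\itshape
Let $A$ be $\Oq(G)$ with $G$ simply connected and simple of rank at least $2$, or $\Oq(GL_n)$ with $n\ge3$, or $\Oq(M_{m,n})$ with $m,n\ge2$. The gluing formula holds for $A$ if and only if $q$ is not a root of unity of even order at least $4$. For $\Oq(SL_2)$, $\Oq(GL_2)$, $\Oq(M_{1,n})$ and $\Oq(M_{n,1})$, it holds for every $q$.
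\end{quote}

Our main concern is with roots of unity. The other values of $q$ are treated in order to make the classification complete. For odd orders we also merge the infinitely many strata of $\spec\Oq(G)$ into finitely many, and describe the topology by a finite diagram of affine varieties (Theorem \ref{odd}). For even orders at least $4$, the formula fails already for $\Oq(M_2)$ and $\Oq(SL_3)$. These algebras then have infinitely many $H$-primes, so they do not contradict the conjecture as stated in \cite{BG2}. We do not offer a substitute formula for them.

The closest published work after \cite{BG2} is that of Fryer and Yakimov \cite{FY}. For $q$ not a root of unity, they realized the algebras in the formula as centers of explicit localizations, but left the formula open. The strata for such $q$ were described by Joseph \cite{Jos}, Hodges, Levasseur and Toro \cite{HLT}, and Yakimov \cite{Yak}. At complex roots of unity of odd order, with the usual restrictions, the representation theory along each double Bruhat cell was worked out by De Concini, Lyubashenko and Procesi \cite{DL,DP}, and studied further by Brown and Gordon \cite{BGo}. Related results on maximal orders and Azumaya loci of quantum cluster algebras appear in \cite{HLY,MNTY}. We prove the structural facts that we need directly, with no restriction on the characteristic or on the odd order. The main tools taken from elsewhere are theorems of Caldero and Kimura on dual canonical bases \cite{Cal,Kim}, and Cauchon's deleting derivations \cite{Cau,Cau2}.
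\medskip

The base field $k$ is always algebraically closed, and $q\in\kx$.

\section{$H$-strata}

This section states the gluing formula with no finiteness hypothesis, and turns it into a statement about elements.

\begin{assumps}\label{ass}
Let $A$ be an affine noetherian $k$-algebra graded by a lattice $X$. The torus $H=\Hom(X,\kx)$ acts rationally on $A$, and the $H$-primes are the graded prime ideals. For an $H$-prime $J$, let $\spec_JA$ be the set of primes whose largest graded subideal is $J$. Let $A_J$ be the localization of $A/J$ at its regular homogeneous elements. By \cite[Theorem II.2.13 and \S II.3]{BG}, the ring $A_J$ is graded-simple, its ideals are centrally generated, and
$$\spec_JA\approx\spec A_J\approx\spec Z(A_J)$$
by extension and contraction. We identify these spaces.
\end{assumps}

\begin{definition}
Let $J\subset K$ be $H$-primes and $\pi:A/J\to A/K$ the quotient map. Following \cite[\S3]{BG2}, let $Z_{JK}$ consist of the $z\in Z(A_J)$ such that $zc\in A/J$ for some homogeneous $c\in A/J$ with $\pi(c)$ regular. Let $g_{JK}:Z_{JK}\to Z(A_J)$ be the inclusion. The rule $z\mapsto\pi(zc)\pi(c)^{-1}$ defines a homomorphism $f_{JK}:Z_{JK}\to Z(A_K)$, by \cite[Lemma 3.10]{BG2}, whose proof does not use finiteness. The \emph{gluing formula} for $(J,K)$ asserts that
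\begin{equation}\label{glue}
\overline Y\cap\spec_KA=(f_{JK}^\circ)^{-1}\bigl(\,\overline{g_{JK}^\circ(Y)}\,\bigr)
\end{equation}
for all closed $Y\subseteq\spec_JA$. Here $^\circ$ denotes the induced map of prime spectra. We say that the formula holds for $A$ if it holds for all pairs $J\subset K$. It then holds for every factor of $A$ by a graded ideal.
\end{definition}

Both sides of \eqref{glue} respect finite unions, so it is enough to consider $Y=V(P)\cap\spec_JA$ with $P\in\spec_JA$. The two sides are then
\begin{equation}\label{sides}
\{Q\mid P\subseteq Q\}\qquad\text{and}\qquad\{Q\mid f_{JK}(PA_J\cap Z_{JK})\subseteq QA_K\},
\end{equation}
with $Q$ ranging over $\spec_KA$. The first set is contained in the second, because $PA_J\cap(A/J)=P/J$. The next lemma is a variant of \cite[Proposition 4.1]{BG2}.

\begin{lemma}\label{sep}
Let $P\in\spec_JA$ and $Q\in\spec_KA$. Suppose there are $z\in PA_J\cap Z(A_J)$ and a homogeneous $x\in A/J$ outside $K/J$ such that $zx\in A/J$ and $zx\notin Q/J$. Then $Q$ is not in the second set of \eqref{sides}.
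\end{lemma}

\begin{proof}
The ideal $\fra$ of $A/J$ generated by $x$ satisfies $z\fra\subseteq A/J$. Since $A_K$ is graded-simple, $\fra$ contains a homogeneous $c$ with $\pi(c)$ regular. Thus $z\in Z_{JK}$. From $\pi(c)\pi(zx)=\pi(zc)\pi(x)$ we get $\pi(zx)=f_{JK}(z)\pi(x)$, and so $f_{JK}(z)\notin QA_K$.
\end{proof}

\begin{remark}
The formula has a second form, for primitive spectra. Each algebra studied below either satisfies the assumptions of \cite{BG2} or is affine and PI. In both cases, if $\spec_JA$ contains a primitive ideal, then $Z(A_J)$ is affine and the primitive ideals of the stratum are its closed points. For two such strata, the sets \eqref{sides} are determined by their closed points, and the two forms are equivalent as in \cite[Proposition 4.1]{BG2}. Our counterexamples involve strata of this kind. Hence the classification is the same for primitive spectra.
\end{remark}

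\section{Criteria for inclusion control}

We give three sufficient conditions for the gluing formula, followed by an obstruction. Assumptions \ref{ass} remain in force. The first condition rests on the idea of \cite[Proposition 4.2]{BG2}.

\begin{proposition}\label{scalar}
Suppose that homogeneous elements of $A/J$ commute up to nonzero scalars depending only on their degrees. Then the gluing formula holds for all pairs $(J,K)$.
\end{proposition}

\begin{proof}
The nonzero homogeneous elements of $A/J$ are normal, hence invertible in $A_J$. Conjugation by any of them is scalar on each homogeneous component and preserves $P/J$, for $P\in\spec_JA$. So if $P\nsubseteq Q$, some common eigenvector $y\in P/J$ lies outside $Q/J$. Choose a homogeneous component $x$ of $y$ outside $K/J$. Then $z=yx^{-1}$ is central, and Lemma \ref{sep} applies.
\end{proof}

\begin{proposition}\label{distrib}
Let $R=A/J$. Suppose that $Z(A_J)=\bigoplus_{\lambda\in L}kz_\lambda$, where $L\subseteq X$ is a subgroup and $\deg z_\lambda=\lambda$. If the subspaces $z_\lambda R$ of $A_J$ generate a distributive lattice, then the gluing formula holds for all pairs $(J,K)$.
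\end{proposition}

\begin{proof}
Suppose that $P\nsubseteq Q$, and write $PA_J=\frp A_J$ with $\frp\in\spec Z(A_J)$. The ideal $P/J$ is graded by $X/L$. Hence there is $y\in P/J$ outside $Q/J$ whose components have degrees in a single coset $\chi+L$. Write $y=\sum z_\lambda y_\lambda$, a finite sum with $y_\lambda\in V_\lambda:=(z_\lambda^{-1}R)_\chi$.

By distributivity, $(A_J)_\chi$ has a basis such that each of these finitely many $V_\lambda$ is spanned by a subset of it \cite[Chapter 1, Proposition 7.1]{PP}. Expanding in this basis gives $y=\sum_b\zeta_bb$ with $\zeta_b\in Z(A_J)$, where $z_\lambda b\in R$ whenever $z_\lambda$ occurs in $\zeta_b$. Each $\zeta_b$ lies in $\frp$, because
$$\textstyle\bigoplus_{\lambda\in L}(A_J)_{\chi+\lambda}=Z(A_J)\otimes(A_J)_\chi .$$
Some $\zeta_bb$ lies outside $Q/J$. Then $x=z_\lambda b$ lies outside $K/J$ for some $z_\lambda$ occurring in $\zeta_b$. Apply Lemma \ref{sep} with $z=\zeta_bz_\lambda^{-1}$.
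\end{proof}

The \emph{trace ring} of an affine noetherian PI domain $R$ is obtained by adjoining the coefficients of the characteristic polynomials of its elements, acting on $\Fract R$ by left multiplication. It is a finite module over $R$ and over its own center, which is affine \cite[\S13.9]{McR}. In particular, if $R$ is a maximal order, then it equals its trace ring.

\begin{proposition}\label{CH}
Let $I$ be a graded ideal such that $R=A/I$ is a PI domain equal to its trace ring. Let $P\supseteq I$ be prime, and suppose that $R[u^{-1}]$ is an Azumaya algebra for some normal element $u\notin P/I$. Then every prime $Q/I$ containing $(P/I)\cap Z(R)$ contains $P/I$. Consequently, the sets \eqref{sides} agree for this $P$ and all $K$.
\end{proposition}

\begin{proof}
We may take $I=0$. Put $S=R[u^{-1}]$, so that $PS=\frp S$ with $\frp=PS\cap Z(S)$. For $y\in P$, left multiplication by $y$ maps the projective $Z(S)$-module $S$ into $\frp S$. The nonleading coefficients of its characteristic polynomial therefore lie in $\frp\cap R=P\cap Z(R)$. By the Cayley--Hamilton theorem, $y$ is nilpotent modulo $Q$. A nil ideal of a prime noetherian ring is zero, so $P\subseteq Q$. The last assertion follows from Lemma \ref{sep} with $x=1$.
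\end{proof}

Call an ideal \emph{$\ell$-graded}, or an element \emph{$\ell$-homogeneous}, if it is so for the induced grading by $X/\ell X$.

\begin{lemma}\label{azu}
Let $S$ be an affine $X$-graded algebra, finite over its center $Z$, and let $\ell$ be invertible in $k$. If every $\ell$-graded ideal of $S$ is centrally generated, then $S$ is Azumaya.
\end{lemma}

\begin{proof}
Let $\frm\in\max Z$, and choose a maximal ideal of $S$ over $\frm$. The intersection of its translates under the finite group $\Hom(X/\ell X,\kx)$ is $\ell$-graded. It is therefore centrally generated, and so contained in $\frm S$. Thus $S/\frm S$ is semisimple.

Lift a central idempotent of $S/\frm S$ to an idempotent $e$ of the $\frm$-adic completion $\widehat S$. Nakayama's lemma gives $e\widehat S(1-e)=(1-e)\widehat Se=0$. Hence $e$ lies in the local ring $Z(\widehat S)=\widehat Z$, and is $0$ or $1$. Every $S/\frm S$ is therefore a matrix algebra over $k$. By \cite[Theorem II.7.1]{DI}, $S$ is separable over $Z$, that is, Azumaya.
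\end{proof}

We turn to the obstruction.

\begin{proposition}\label{obstr}
Suppose that a homomorphism $X\to\ZZ$ induces a nonnegative grading $A=\bigoplus_{n\ge0}A_{[n]}$. Suppose also that $A_{[0]}=\bigoplus_{\lambda\in\Gamma}ke_\lambda$ is the monoid algebra of a submonoid $\Gamma\subseteq X$, with $\deg e_\lambda=\lambda$. Let $M$ be a finite dimensional simple $A$-module on which the $e_\lambda$ act invertibly and diagonalizably. If the gluing formula holds for $A$, then the eigenvalues of each $e_\lambda$ on $M$ form a coset of a subgroup of $\kx$.
\end{proposition}

\begin{proof}
The ideal $K=\bigoplus_{n>0}A_{[n]}$ is an $H$-prime, and $A_K$ is the coordinate ring of the torus $T=\Hom(\ZZ\Gamma,\kx)$. Write $Q_\tau\in\spec_KA$ for the ideal of $\tau\in T$, and let $\Omega\subset T$ be the set of weights of $M$. Let $P$ be the largest $\ZZ$-graded ideal in $\ann M$. It is prime, and $P\subseteq Q_\tau$ exactly when $\tau\in\Omega$. The primes $P$ and $\ann M$ lie in the same stratum $\spec_JA$, with $J\subseteq K$. If $J=K$, then $\dim M=1$, so assume $J\ne K$.

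Let $z\in Z_{JK}$, so that $ze_\mu\in A/J$ for some $\mu$. Let $z_{[0]}$ be the component of $z$ of $\ZZ$-degree $0$. Then $a=z_{[0]}e_\mu$ lies in $A_{[0]}$, and $f_{JK}(z)=ae_\mu^{-1}$. The central element $z_{[0]}$ acts on the simple $A_J$-module $M$ by a scalar. Hence the function $f_{JK}(z)$ is constant on $\Omega$. The map $f_{JK}$ is $H$-equivariant and $H$ maps onto $T$, so this function is constant on every translate of $\Omega$ as well.

The closed points of the second set in \eqref{sides} are thus stable under multiplication by $\omega'\omega^{-1}$, for all $\omega,\omega'\in\Omega$. The gluing formula says that these points form the set $\Omega$, which must then be a coset. Evaluate at $\lambda$.
\end{proof}

\begin{example}\label{m2}
Let $q$ have order $2r$ with $r\ge2$. The algebra $\Oq(M_2)$ has generators $a,b,c,d$ and relations
\begin{gather*}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\\
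bc=cb,\quad ad-da=(q-q^{-1})bc.
\end{gather*}
It has a simple module $M_0$ with basis $m_0,\dots,m_{r-1}$, given by
$$am_s=(1-q^{2s})m_{s-1},\quad bm_s=q^sm_s,\quad cm_s=-q^{s+1}m_s,\quad dm_s=m_{s+1},$$
where $m_{-1}=m_r=0$. Give $a,b,c,d$ the degrees $1,0,2,1$. This coarsens the grading by rows and columns, and its degree zero part is $k[b]$. The eigenvalues $1,q,\dots,q^{r-1}$ of $b$ do not form a coset. So the gluing formula fails for $\Oq(M_2)$.

Since $ad-qbc$ acts as $1$, the space $M_0$ is also an $\Oq(SL_2)$-module.
\end{example}

\section{Quantum double Bruhat cells}\label{cells}

Here we study the standard factor algebras of $\Oq(G)$ for arbitrary $q$, and settle the case where $q$ is not a root of unity.

\begin{subsec}
Let $G$ be simply connected and simple, with roots $\Phi$, weight lattice $\Lambda$, dominant weights $\Lambda^+$, Weyl group $W$ and longest element $w_0$. Write $\alpha_i$, $\omega_i$, $s_i$ for the simple roots, fundamental weights and simple reflections, and $\rho=\sum\omega_i$. Short roots have $(\alpha,\alpha)=2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Put $\bbA=\ZZ[v^{\pm1}]$. Let $U$ be the divided power form of the quantized enveloping algebra \cite{Lus}, specialized by $v\mapsto q$, with
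$$\Delta(E_i)=E_i\otimes1+\sfK_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes\sfK_i^{-1}+1\otimes F_i.$$

Let $A=\Oq(G)$ be the specialization of Lusztig's $\bbA$-form of the quantized coordinate ring \cite{Lus2}. It is a Hopf algebra of matrix coefficients, regarded as functions on the modified form of $U$. It is the usual algebra when $G=SL_n$, and also when $q$ is not a root of unity. Antipodes are denoted $\sfS$. We use the actions $(u\cdot a)(x)=a(xu)$ and $(a\cdot u)(x)=a(ux)$.

If $\eta$ has weight $\lambda$ and the functional $\xi$ is supported in weight $\nu$, the coefficient $x\mapsto\xi(x\eta)$ has degree $(\nu,\lambda)$. This grades $A$ by
$$X=\{(\nu,\lambda)\in\Lambda^2\mid\nu-\lambda\in\ZZ\Phi\}$$
and gives the standard torus action. The form $\langle(\nu,\lambda),(\nu',\lambda')\rangle=(\lambda,\lambda')-(\nu,\nu')$ is integral on $X$. We write $\langle a,b\rangle$ for $\langle\deg a,\deg b\rangle$.

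The quasi-$R$-matrix is defined over $\bbA$ \cite[24.1.6]{Lus}. Write its specialization as $\Theta=\sum_jx_j^-\otimes x_j^+$, where $x_j^\pm\in U^\pm$ has weight $\pm\gamma_j$, both families are linearly independent, and $x_0^\pm=1$. Its intertwining property \cite[Chapter 7]{Jan} gives
\begin{equation}\label{RTT}
\sum_j(x_j^-\cdot a)(x_j^+\cdot b)=\sum_jq^{\langle a\cdot x_j^-,\,b\cdot x_j^+\rangle}(b\cdot x_j^+)(a\cdot x_j^-)
\end{equation}
for homogeneous $a,b\in A$.
\end{subsec}

\begin{subsec}\label{facts}
For $\lambda\in\Lambda^+$ and $y\in W$, let $V(\lambda)$ be the Weyl module and $\eta_{y\lambda}$ its canonical basis vector of weight $y\lambda$. Put $V_y(\lambda)=U^+\eta_{y\lambda}$. Let $R^+(\lambda)\cong V(\lambda)^*$ be the space of coefficients $x\mapsto\xi(x\eta_\lambda)$, and let $R^+=\bigoplus R^+(\lambda)$. Let $I_y^+\subset R^+$ be the sum of the spaces $V_y(\lambda)^\perp$, and let $c^+_{y,\lambda}\in R^+(\lambda)$ be dual to $\eta_{y\lambda}$.

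The Chevalley involution induces an anti-automorphism of $A$ that negates degrees. It carries these objects to $R^-(\lambda)$, $R^-$, $I_y^-$ and $c^-_{y,\lambda}$, which belong to the Weyl modules of lowest weight $-\lambda$. Note that $I_y^\pm\cdot U^\pm\subseteq I_y^\pm$. For $a\in R^-$, the left side of \eqref{RTT} is just $ab$. By triangularity, it follows that $R^-(\mu)R^+(\lambda)=R^+(\lambda)R^-(\mu)$.

We use the following results. They hold over $\bbA$ and after any specialization.
\begin{enumerate}
\item \cite[\S3]{Kas} Each $V_y(\lambda)$ is spanned by part of the canonical basis. These spaces increase with $y$ in the Bruhat order, and $y'\rho$ is a weight of $V_y(\rho)$ only if $y'\le y$. If $s_iy>y$, then $V_{s_iy}(\lambda)=\sum_nF_i^{(n)}V_y(\lambda)$, and $F_i^{(n)}\eta_{y\lambda}$ is a canonical basis vector for $0\le n\le(y\lambda,\alpha_i^\vee)$.

\item \cite[\S2]{Cal} The space $I_y^+$ is an ideal of $R^+$. The dual canonical basis $\{b_{\lambda,\psi}\}$ of $R^+/I_y^+$ is indexed by the lattice points $(\lambda,\psi)\in\Lambda^+\times\mathbb N^{l(y)}$ of a rational polyhedral cone. If $b_{\lambda,\psi}$ has degree $(\nu,\lambda)$, then the height of $\lambda-\nu$ is the coordinate sum $|\psi|$. Moreover,
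$$b_{\lambda,\psi}b_{\lambda',\psi'}\in q^{\ZZ}b_{\lambda+\lambda',\psi+\psi'}+\sum_{\psi''<\psi+\psi'}k\,b_{\lambda+\lambda',\psi''},$$
for the lexicographic order.

\item \cite[\S6]{Kim}, \cite[Proposition 4.2]{KO} In $R^+/I_y^+$, the product of $c^+_{y,\lambda}$ and a basis element is a power of $q$ times a basis element. (The sources state this in $U^-$. It transfers to $R^+$ by \cite[(2.1.1)]{Cal}.)

\item \cite[\S\S23.3, 25.1, 25.2]{Lus} Multiplication $R^+(\lambda)\otimes R^-(\mu)\to A$ is injective, $1\in R^+(\mu)R^-(\mu)$, and $A=R^+R^-$.
\end{enumerate}
\end{subsec}

\begin{definition}
Give $W\times W$ the product order. For $w=(w_+,w_-)$, set
\begin{align*}
I_w&=I^+_{w_+}R^-+R^+I^-_{w_-}, & R_w&=A/I_w,\\
u_w&=c^+_{w_+,\rho}\,c^-_{w_-,\rho}, & S_w&=R_w[u_w^{-1}].
\end{align*}
By \eqref{RTT}, $I_w$ is an ideal, and the elements $c^\pm=c^\pm_{w_\pm,\lambda}$ satisfy
\begin{equation}\label{normal}
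ac^+=q^{\langle a,c^+\rangle}c^+a,\qquad c^-a=q^{\langle a,c^-\rangle}ac^-
\end{equation}
for homogeneous $a\in R_w$. Up to scalars they are multiplicative in $\lambda$, so they are units of $S_w$. Let $\calC_w$ be the group that they generate together with $\kx$.
\end{definition}

Part (a) below uses toric degeneration, as Rigal and Zadunaisky \cite{RZ} did for quantum Schubert varieties.

\begin{proposition}\label{struct}
Let $q\in\kx$ be arbitrary.

{\rm(a)} $R_w$ is an affine noetherian domain and a maximal order. So is $R_w[z^{\pm1}]$.

{\rm(b)} The subspaces $cR_w$ of $S_w$, for $c\in\calC_w$, generate a distributive lattice.

{\rm(c)} For each $P\in\spec A$ there is a unique $w$ with $I_w\subseteq P$ and $u_w\notin P$.
\end{proposition}

\begin{proof}
Write $k[\Lambda]=\bigoplus k\theta^\mu$, and consider the subalgebra
$$\Atil=\bigoplus_{\lambda,\mu\in\Lambda^+}R^+(\lambda)R^-(\mu)\,\theta^\mu\ \subset\ A\otimes k[\Lambda].$$
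Define an ideal $\Itil_w$ of $\Atil$ by applying the formula for $I_w$ in each summand, and put $\Rtil_w=\Atil/\Itil_w$. By \S\ref{facts}(4), $\Atil$ contains $\theta^\mu$ for $\mu\in\Lambda^+$. Inverting these elements turns $\Rtil_w$ into $R_w\otimes k[\Lambda]$. This ring is nonzero, since the counit kills $I_w$. Also, $\Rtil_w$ has the basis
$$B_\sigma=b^+_{\lambda,\psi}\,b^-_{\mu,\psi'}\,\theta^\mu,$$
indexed by the set $\Sigma$ of lattice points $\sigma=(\lambda,\psi,\mu,\psi')$ of a product of two cones.

(a) Order the ambient lattice by comparing the tuples $(|\lambda|+|\mu|,\lambda,\mu,-|\psi|,\psi,\psi')$ lexicographically, with weights written in the basis $\{\omega_i\}$. Each element of $\Sigma$ has finitely many predecessors in $\Sigma$. When \eqref{RTT} is used to move $R^-$ past $R^+$, the terms with $j\ne0$ increase $|\psi|$. So by \S\ref{facts}(2), $B_\sigma B_{\sigma'}$ is a power of $q$ times $B_{\sigma+\sigma'}$, plus lower terms. As the monoid $\Sigma$ is finitely generated, $\Rtil_w$ is an affine noetherian domain. Taking leading indices extends to a valuation on $\Fract\Rtil_w$.

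Let $0\ne x\in\Fract\Rtil_w$ satisfy $xI\subseteq I$ or $Ix\subseteq I$ for a nonzero ideal $I$. Let $\sigma$ be the leading index of $x$, and $\sigma_0$ that of a nonzero element of $I$. Then $n\sigma+\sigma_0\in\Sigma$ for all $n\ge0$, whence $\sigma\in\Sigma$. Subtracting a suitable multiple of $B_\sigma$ from $x$ gives zero or an element with the same property and a smaller leading index. By induction, $x\in\Rtil_w$. Thus $\Rtil_w$ is a maximal order.

Any Ore localization $C'$ of a noetherian domain $C$ that is a maximal order is again a maximal order. Indeed, if $xI\subseteq I$ for a nonzero ideal $I$ of $C'$, then $ex(I\cap C)\subseteq I\cap C$ for some denominator $e$, so $ex\in C$. The other side is symmetric. Hence $R_w\otimes k[\Lambda]$ is a maximal order. Extending ideals to this ring shows that $R_w$ and $R_w[z^{\pm1}]$ are too.

(b) By \S\ref{facts}(3) and \eqref{RTT}, multiplication by $c^+_{w_+,\lambda}$ or $c^-_{w_-,\mu}\theta^\mu$ maps the basis $\{B_\sigma\}$ injectively into itself, up to scalars. The localization of $\Rtil_w$ at these elements therefore has a basis which they permute up to scalars. For each Laurent monomial $c$ in them, $c\Rtil_w$ is spanned by part of that basis. So these submodules generate a distributive lattice. Inverting the $\theta^\mu$ preserves finite sums and intersections, and (b) follows.

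(c) By \S\ref{facts}(1), $u_{w'}\in I_w$ unless $w'\le w$. This gives uniqueness. Over $\QQ(v)$, existence is part of Joseph's stratification \cite[Chapters 9, 10]{Jos}. In that case, every prime of $\Atil$ containing $\Itil_w$ and $u_w\theta^\rho$ contains either $\theta^\rho$ or some $\Itil_{w'}$ with $w'<w$. Hence
$$\Bigl(\theta^\rho\prod_{w'<w}\Itil_{w'}\Bigr)^N\subseteq\Itil_w+u_w\theta^\rho\Atil$$
for some $N$. By \S\ref{facts}(3), the right side is spanned by part of the basis of $\Atil$, already over $\bbA$. So the inclusion holds over $\bbA$, and hence over $k$.

Now choose $w$ minimal with $I_w\subseteq P$; note that $I_{(w_0,w_0)}=0$. Setting every $\theta^\mu$ equal to $1$ in the inclusion shows that $u_w\notin P$.
\end{proof}

\begin{theorem}\label{generic}
If $q$ is not a root of unity, the gluing formula holds for $\Oq(G)$.
\end{theorem}

\begin{proof}
The $H$-primes are the ideals $I_w$ \cite{HLT,Jos}, and $Z(A_{I_w})=Z(S_w)$ by \cite[Lemma 3.3]{BG2}. By \cite[Theorem 1.1]{Yak}, this center is a Laurent polynomial ring on elements of $\calC_w$, whose degrees are linearly independent. Apply Propositions \ref{struct}(b) and \ref{distrib}.
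\end{proof}

\section{Roots of unity of odd order}

The aim of this section is to show that all the algebras $S_w$ are Azumaya when $q$ has odd order. We treat the open cell first and then descend the Bruhat order. The descent uses the following lemma, a relative of Cauchon's deleting derivations, which is valid for all $q$.

Let $w=(w_+,w_-)$ with $s_iw_+>w_+$, and put $w'=(s_iw_+,w_-)$. Form the skew Laurent extension $S_w[t^{\pm1}]$, where $\deg t=(-\alpha_i,0)$ and $at=q^{\langle t,a\rangle}ta$ for homogeneous $a\in S_w$.

\begin{lemma}\label{phi}
The rule
$$\varphi(a)=\sum_{n\ge0}q_i^{-n(n-1)/2}\,(a\cdot F_i^{(n)})\,t^n\qquad(a\in A)$$
induces a graded homomorphism $\varphi:S_{w'}\to S_w[t^{\pm1}]$. Every element of $S_w[t^{\pm1}]$ has the form $\varphi(a)\varphi(e)^{-1}$, with $a,e\in A$ and $\varphi(e)$ a unit.
\end{lemma}

\begin{proof}
The map is multiplicative on $A$ because
$$\Delta(F_i^{(n)})=\sum_{r+s=n}q_i^{-rs}F_i^{(r)}\otimes\sfK_i^{-r}F_i^{(s)}.$$
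It kills $I^+_{s_iw_+}$ by \S\ref{facts}(1). It also kills $I^-_{w_-}$ and fixes each $c^-_{w_-,\mu}$.

For $0\le m\le(w_+\lambda,\alpha_i^\vee)$, let $a_m\in R^+(\lambda)$ be dual to $F_i^{(m)}\eta_{w_+\lambda}$. The weight $w_+\lambda+r\alpha_i$ occurs in $V_{w_+}(\lambda)$ only for $r=0$. Hence $\varphi(a_m)$ is a power of $q$ times $c^+_{w_+,\lambda}t^m$. Taking $m$ maximal shows that $\varphi(u_{w'})$ is a unit, so $\varphi$ extends to $S_{w'}$.

Let $\calE$ be the multiplicative set generated by $\kx$, the $c^\pm_{w_\pm,\lambda}$ and $c^+_{w_+,\rho}t$. It lies in $\varphi(A)$, and its elements commute up to scalars. So $\varphi(A)\calE^{-1}$ is a subspace, closed under right multiplication by $t^{\pm1}$ and $u_w^{-1}$. It contains the image in $R_w$ of each $a\in A$, by the formula for $\varphi(a)$ and induction on the largest $n$ with $a\cdot F_i^{(n)}\ne0$. Hence it equals $S_w[t^{\pm1}]$.
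\end{proof}

The Chevalley involution gives a mirror version, which changes $w_-$ and uses $E_i$.

\begin{lemma}\label{PI}
If $q$ is a root of unity, then $\Oq(G)$ is a PI algebra.
\end{lemma}

\begin{proof}
Compose the maps $\varphi$ along a reduced word for $w_0$, first for $w_+$ and then for $w_-$. The target is an iterated skew Laurent extension of the commutative ring $S_{(1,1)}$. It is finite over a commutative subring, so it is PI. Apply the counit to the coefficients of the image of a homogeneous $a\in A$. Up to nonzero scalars, this gives the values of $a$ on the monomials
$$F_{i_1}^{(n_1)}\cdots F_{i_N}^{(n_N)}E_{i_1}^{(m_1)}\cdots E_{i_N}^{(m_N)}.$$
These span $U^-U^+$, by \S\ref{facts}(1) for large $\lambda$. So the composite is injective.
\end{proof}

Now let $q$ have odd order $\ell$. Put $X_0=\{\chi\in X\mid\langle\chi,X\rangle\subseteq\ell\ZZ\}$. Let $Z_0(S_w)$ be the span of the homogeneous central elements of $S_w$ with degrees in $X_0$.

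\begin{proposition}\label{central}
Every $\ell$-graded ideal of $S_w$ is generated by elements of $Z_0(S_w)$.
\end{proposition}

\begin{proof}
Suppose first that $w=(w_0,w_0)$, and write $c^\pm_\lambda=c^\pm_{w_0,\lambda}$. Let $I$ be the contraction to $A$ of the given ideal. The elements $c^\pm_\lambda$ are regular modulo $I$.

In the divided power PBW bases, the coefficient of $\Theta$ for exponents $(n_\beta)$ is a multiple of $\prod_\beta\prod_{s=1}^{n_\beta}(q_\beta^s-q_\beta^{-s})$ \cite[8.30]{Jan}. Hence $\Theta$ is a finite sum. Let $\fru$ be the span of the $x_j^+$, and $\fru_+$ the span of those with $j\ne0$. The formulas for $(\Delta\otimes1)\Theta$ and $(1\otimes\Delta)\Theta$ \cite[4.2.2]{Lus} show that $\fru$ is a graded subalgebra of $U^+$ with
$$\Delta(\fru)\subseteq\sum_\gamma\fru\,\sfK_\gamma\otimes\fru_\gamma .$$
The ideal $\fru_+$ is nilpotent.

\emph{Step 1: $I$ is stable under both actions of $\fru$.} The argument follows Joseph's use of commutation relations in \cite{Jos}. Let $b\in I$ be $\ell$-homogeneous. Then \eqref{RTT} still applies to $b$, since its exponents matter only modulo $\ell$.

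We show that $b\cdot x_j^+\in I$ by induction on the height of $\gamma_j$. For large $\mu$, the $x_{j'}^-$ with $\gamma_{j'}=\gamma_j$ send the highest weight vector of $V(-w_0\mu)$ to linearly independent vectors. So there is a homogeneous $a\in R^-(\mu)$ with $a\cdot x_{j'}^-=\delta_{jj'}c^-_\mu$ for these $j'$. For any other $j'$, either $a\cdot x_{j'}^-=0$ or $\gamma_{j'}$ has smaller height. Since $ab\in I$, relation \eqref{RTT} gives $(b\cdot x_j^+)c^-_\mu\in I$, and so $b\cdot x_j^+\in I$.

Consequently, the left side of \eqref{RTT} lies in $I$ for every $a\in A$. The identity $\sum\sfS(a_{(1)})(x\cdot a_{(2)})=a(x)1$ then gives $\sum_ja(x_j^-)\,x_j^+\cdot b\in I$. As $A$ separates the elements of $U^-$, each $x_j^+\cdot b$ lies in $I$.

\emph{Step 2: generation by invariants.} We use the trace argument of Hopf--Galois theory. Choose a nonzero weight vector $\iota\in\fru$ of maximal height, so that $\fru_+\iota=\iota\fru_+=0$. For large $\lambda$, there are homogeneous $y_1,y_2\in R^+(\lambda)$ with $y_1\cdot\iota=c^+_\lambda=y_2\cdot\sfS(\iota)$. We have
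$$\sfS(y_2)\cdot\fru_+=0\qquad\text{and}\qquad\iota\cdot\sfS(y_2)=\sfS(c^+_\lambda).$$
The last element is a nonzero multiple of $c^+_{-w_0\lambda}$: the two are proportional over $\QQ(v)$, and neither vanishes under any specialization. So for $y=y_1\sfS(y_2)$, the element $c=\iota\cdot y\cdot\iota$ is a nonzero multiple of $c^+_{\lambda-w_0\lambda}$.

Let $N$ be the set of $\ell$-homogeneous $z\in I$ with $\fru_+\cdot z=z\cdot\fru_+=0$, and put
$$I'=\{a\in A\mid c^+_\mu a\in AN\text{ for some }\mu\in\Lambda^+\}.$$
This is an $\ell$-graded left ideal inside $I$. It is stable under both actions of $\fru$, because $\fru_+$ kills each $c^+_\mu$ on both sides.

Suppose that $I'\ne I$. By nilpotence, some $\ell$-homogeneous $b\in I\setminus I'$ has both $\fru_+\cdot b$ and $b\cdot\fru_+$ inside $I'$. The element $\iota\cdot(yb)\cdot\iota$ belongs to $N$, and is congruent to $cb$ modulo $I'$. Hence $cb\in I'$ and $b\in I'$, a contradiction. Thus $N$ generates $IS_w$.

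\emph{Step 3: centrality.} Let $z\in N$. After multiplying by a suitable $c^+_\mu$, we may assume that each homogeneous component $z'$ of $z$ has degree $(\nu,\lambda)$ with $\nu\in\ell\Lambda$. Then
$$\langle z',(\nu',\lambda')\rangle\equiv(\lambda-\nu,\lambda')\pmod\ell\qquad\text{for }(\nu',\lambda')\in X.$$
Since $\fru_+$ kills $z'$ on both sides, \eqref{RTT} gives $az'=q^{\langle a,z'\rangle}z'a$ for homogeneous $a$. Take $a=c^+_\kappa$ and compare with \eqref{normal}. This yields $2(\lambda-\nu,\kappa)\equiv0\pmod\ell$ for all $\kappa\in\Lambda^+$. As $\ell$ is odd, $\deg z'\in X_0$, and $z'$ is central. This settles the case $w=(w_0,w_0)$.

\emph{Step 4: descent.} By symmetry, it suffices to pass from $w'$ to $w$ in the setting of Lemma \ref{phi}. Let $\fra$ be an $\ell$-graded ideal of $S_w$. Then $\fra[t^{\pm1}]$ is an $\ell$-graded ideal of $S_w[t^{\pm1}]$, and its preimage $\fra'$ in $S_{w'}$ is $\ell$-graded. By Lemma \ref{phi}, $\varphi(\fra')$ generates $\fra[t^{\pm1}]$, and $\varphi$ preserves centrality. So $\fra$ is generated by the coefficients $z_n$ of the elements $\varphi(z)=\sum z_nt^n$ with $z\in\fra'\cap Z_0(S_{w'})$.

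It remains to check that $z_n\in Z_0(S_w)$ whenever $z\in Z_0(S_{w'})$ is homogeneous. Assume $z_n\ne0$. The element $z_nt^n$ is central, so $z_n$ commutes with $t$. Therefore
$$0\equiv\langle t,z_n\rangle=\langle t,z\rangle+n(\alpha_i,\alpha_i)\equiv n(\alpha_i,\alpha_i)\pmod\ell.$$
Since $\ell$ is odd, $q_i^n=1$. Hence $n\deg t\in X_0$ and $t^n$ is central. It follows that $z_n\in Z_0(S_w)$.
\end{proof}

Let $\spec_wA$ be the set of primes attached to $w$ by Proposition \ref{struct}(c).

\begin{theorem}\label{odd}
Let $A=\Oq(G)$, with $q$ a root of unity of odd order.

{\rm(a)} Each $S_w$ is an Azumaya algebra, and the gluing formula holds for $A$.

{\rm(b)} The algebras $Z(R_w)$ and $Z(S_w)$ are affine, and $\spec_wA\approx\spec Z(S_w)$. For $w'\le w$, consider the natural maps
$$Z(S_w)\xleftarrow{\ g\ }Z(R_w)\xrightarrow{\ f\ }Z(S_{w'}).$$
If $Y\subseteq\spec_wA$ is closed, then $\overline Y\cap\spec_{w'}A=(f^\circ)^{-1}\bigl(\,\overline{g^\circ(Y)}\,\bigr)$. For $w'\nleq w$, this intersection is empty.
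\end{theorem}

\begin{proof}
By Proposition \ref{struct}(a) and Lemma \ref{PI}, $R_w$ equals its trace ring and is finite over an affine center. The element $u_w^\ell$ is central, so $S_w$ is also finite over an affine center. It is Azumaya by Proposition \ref{central} and Lemma \ref{azu}. Proposition \ref{CH} now applies to every prime of $A$, which proves (a).

The same proposition shows that $P\in\spec_wA$ is contained in $Q\in\spec_{w'}A$ exactly when $w'\le w$ and $(P/I_w)\cap Z(R_w)\subseteq Q/I_w$. This is (b) for irreducible $Y$, and the general case follows.
\end{proof}

By \cite[Lemma 2.3]{BG2}, the finite diagram in (b) determines the topology of $\spec A$.

\section{Even orders and the classification for groups}

We now transplant Example \ref{m2} into every group of rank at least $2$, deal with rank $1$, and collect the results.

\begin{proposition}\label{even}
If $G$ has rank at least $2$ and $q$ has order $2r$ with $r\ge2$, then the gluing formula fails for $\Oq(G)$.
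\end{proposition}

\begin{proof}
The elements $e_\lambda=c^+_{1,\lambda}$ are normal in $R^+$ by \eqref{RTT}, and $e_\lambda e_\mu=e_{\lambda+\mu}$. Let $C$ be the localization of $R^+$ at these elements. Restriction to the negative Borel part of $U$ is injective on $R^+$ and maps $R^-(\mu)$ onto $ke_\mu^{-1}$. So $C$ is a graded factor of $A$. The height of $\lambda-\nu$ defines a nonnegative grading on $C$, with $C_{[0]}=\bigoplus_{\lambda\in\Lambda}ke_\lambda$. We construct a simple $C$-module that violates the conclusion of Proposition \ref{obstr}.

Choose adjacent simple roots $\alpha_i$, $\alpha_j$ with $q_i=q$, and put $m=-(\alpha_j,\alpha_i^\vee)\ge1$. Let $U_i$, $U_j$ be the corresponding rank one subalgebras of $U$. Restriction to $U_i$ makes the module $M_0$ of Example \ref{m2} an $A$-module. Restriction to $U_j$ does the same for the $\mathcal O_{q_j}(SL_2)$-module $M_1$ with basis $\{n_s\mid s\in\ZZ/2r\ZZ\}$ and action
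$$an_s=q_j^sn_s,\qquad bn_s=0,\qquad cn_s=n_{s+1},\qquad dn_s=q_j^{-s}n_s.$$
Evaluation at the vectors $\eta_{s_i\lambda}$ is a character $\chi$ of $R^+$, since the Cartan embedding sends $\eta_{s_i(\lambda+\mu)}$ to $\eta_{s_i\lambda}\otimes\eta_{s_i\mu}$.

As $\Delta(R^+)\subseteq A\otimes R^+$, we obtain an $R^+$-module $M=M_0\otimes M_1\otimes\chi$. A functional $\xi\in V(\lambda)^*$ acts on $M$ through the function $(x,y)\mapsto\xi(xy\eta_{s_i\lambda})$ on $U_i\times U_j$. The vector $\eta_{s_i\lambda}$ is a highest weight vector for $U_j$. Comparing weights, we find:
\begin{enumerate}
\item $e_\lambda$ acts as $b^{(\lambda,\alpha_i^\vee)}\otimes a^{(s_i\lambda,\alpha_j^\vee)}$;
\item the element $p\in R^+(\omega_i)$ dual to $F_i\eta_{\omega_i}$ acts as $d\otimes a^{(s_i\omega_i,\alpha_j^\vee)}$;
\item the element $p'\in R^+(\omega_j)$ dual to $F_i^{(m-1)}F_j\eta_{\omega_j}$ acts as a nonzero multiple of $ac^{m-1}\otimes c$.
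\end{enumerate}

By (1), the $e_\lambda$ act invertibly and diagonalizably, so $M$ is a $C$-module. The element $e=e_{\alpha_i-\omega_i}$ acts as $b\otimes1$, and has only $r$ eigenvalues. Since $r\ge2$, the operator $dac^{m-1}$ on $M_0$ is not nilpotent. Hence $pp'$ is not nilpotent on $M$, and $p$ is nonzero on some composition factor $M'$. We have $ep=qpe$ on $M'$, so two eigenvalues of $e$ on $M'$ have ratio $q$. A coset containing both would have at least $2r$ elements. By Proposition \ref{obstr}, the formula fails for $C$, and hence for $A$.
\end{proof}

\begin{subsec}\label{GL}
Grade $\Oq(GL_n)$ by rows and columns. The quantum determinant $D$ is a central unit of degree $1$ with respect to the last row. The part of degree $0$ for that row therefore maps isomorphically onto $\Oq(SL_n)$. This gives the familiar identification
$$\Oq(GL_n)=\Oq(SL_n)[D^{\pm1}],$$
under which the lattice of degrees becomes $X\oplus\ZZ\deg D$.
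\end{subsec}

\begin{proposition}\label{rankone}
If $q$ is a root of unity, the gluing formula holds for $\Oq(SL_2)$ and $\Oq(GL_2)$.
\end{proposition}

\begin{proof}
Let $A$ be either algebra, with $D=1$ in the first case. Let $q$ have order $\ell$, so that $a^\ell$ and $d^\ell$ are central. Let $J$ be an $H$-prime. If $J$ contains $b$ or $c$, then Proposition \ref{scalar} applies. Assume that $b,c\notin J$.

If $a^\ell\notin J$, then the normal element $u=a^\ell bc$ lies in no member of $\spec_JA$. The ring $A[u^{-1}]$ is a PI quantum torus, hence Azumaya. Propositions \ref{struct}(a) and \ref{CH} give the formula for all pairs $(J,K)$. The case $d^\ell\notin J$ is the same.

Finally let $a^\ell,d^\ell\in J$. We show that no $H$-prime properly contains $J$. From
$$a^\ell d^\ell=\prod_{s=1}^\ell(D+q^{2s-1}bc)$$
we see that $b$ and $c$ are units modulo $J$. We also see that the degree zero component of $A/J$, which is generated by $bcD^{-1}$, is finite dimensional. The degrees occurring in $A/J$ lie in finitely many cosets of $\ZZ\deg b+\ZZ\deg c$. So if $x\in A/J$ is regular and homogeneous, some power of $x$ is a unit times a regular element of degree zero. Hence $x$ is a unit, and $A/J=A_J$ is graded-simple.
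\end{proof}

\begin{theorem}\label{groups}
Let $G$ be a simply connected simple group, or $GL_n$ with $n\ge2$. If $G$ is $SL_2$ or $GL_2$, the gluing formula holds for $\Oq(G)$ for every $q\in\kx$. Otherwise, it holds if and only if $q$ is not a root of unity of even order at least $4$.
\end{theorem}

\begin{proof}
If $q=-1$, then $\Theta=1\otimes1$, and \eqref{RTT} shows that Proposition \ref{scalar} applies. For simple $G$, the other cases are Theorems \ref{generic} and \ref{odd} and Propositions \ref{even} and \ref{rankone}.

For $GL_n$, use \S\ref{GL}. If $q$ is not a root of unity, the $H$-prime factors are the rings $R_w[D^{\pm1}]$, and they inherit the hypothesis of Proposition \ref{distrib}. If $q$ has odd order, each prime contracts to a member of some $\spec_w\Oq(SL_n)$. Proposition \ref{CH} then applies to $R_w[D^{\pm1}]$ and $u_w$. For even order at least $4$ and $n\ge3$, apply the proof of Proposition \ref{even} to $C[D^{\pm1}]$, with $D$ acting as $1$. The remaining case, $n=2$, is Proposition \ref{rankone}.
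\end{proof}

\begin{remark}
For every $q$, the formula holds for the pairs $(I_w,K)$ in $\Oq(G)$. Indeed, at a root of unity the Azumaya locus of $R_w$ is nonempty, open and $H$-stable. So $R_w[u^{-1}]$ is Azumaya for some nonzero homogeneous central $u$, and Proposition \ref{CH} applies.
\end{remark}

\section{$m\times n$ quantum matrices}

Let $B=\Oq(M_{m,n})$, graded by rows and columns. We obtain the classification for $B$ by showing that a skew Laurent extension of $B$ is a localization of $A=\Oq(GL_N)$, where $N=m+n$.

Put $Y=\ZZ^N\oplus\ZZ^N$, with the dot product. The generator $X_p$ in position $p=(i,j)$ has degree $\varepsilon_p\in Y$, the sum of the $i$th row vector and the $j$th column vector of the standard basis. Thus $\varepsilon_p\cdot\varepsilon_p=2$. Place $B$ in the positions $i\le m<j$. The symbols $I_w$, $R_w$, $S_w$ and $u_w$ refer to $SL_N$, as in \S\ref{GL}.

When $q$ is not a root of unity, a central element of degree zero in the quotient division ring of an $H$-prime factor of $A$ or $B$ is a scalar \cite[\S II.6]{BG}. We use this fact without further comment.

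\begin{lemma}\label{delete}
Let $q$ be arbitrary. There is an iterated Ore localization $A'$ of $A$, at homogeneous elements, with the following properties.

{\rm(a)} $A'=B[t_d^{\pm1}]\cdots[t_1^{\pm1}]$ is an iterated skew Laurent extension. Each $t_s$ has degree $\varepsilon_p$ for some $p$, and
$$t_sx=q^{\pm\deg t_s\cdot\deg x}\,xt_s$$
for homogeneous $x\in B[t_d^{\pm1}]\cdots[t_{s+1}^{\pm1}]$. The sign depends only on $s$.

{\rm(b)} For each $w$, we have $I_wA'=J_wA'$ for a graded ideal $J_w$ of $B$. Modulo this ideal, $u_w$ is the product of a homogeneous $v_w\in B$ and a Laurent monomial in the $t_s$.
\end{lemma}

\begin{proof}
We work over $\bbA$ and specialize at the end.

(a) Let $\Pi$ be a set of positions that is convex for the product order, and $\calO(\Pi)$ the subalgebra generated by the corresponding $X_p$. Let $p=(r,s)$ be maximal in $\Pi$. Invert $X_p$, and replace $X_{ij}$ by $X_{ij}-X_{is}X_p^{-1}X_{rj}$ whenever $i<r$ and $j<s$. Cauchon's deleting derivations theorem \cite{Cau,Cau2} identifies $\calO(\Pi)[X_p^{-1}]$ in this way with $\calO(\Pi\setminus\{p\})[X_p^{\pm1}]$, with a commutation rule as in (a). The Ore condition, the substitution and its inverse are all defined over $\bbA$. The anti-automorphism $X_{ij}\mapsto X_{N+1-i,N+1-j}$ gives the same statement for minimal positions.

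Delete the last $n$ rows, one maximal position at a time. Then delete the first $m$ columns, one minimal position at a time. This produces $A'$ as a localization of the $N\times N$ quantum matrix algebra. We must check that $D$ is a unit of $A'$.

Over $\QQ(v)$, an automorphism that rescales the $t_s$ sends $D$ to a central element of the same degree, hence to a multiple of $D$. So $D$ is an element of $B$ times a monomial in the $t_s$. Filter $A'$ by giving the final variable in position $(i,j)$ the weight $ij$. Since $is+rj<ij+rs$ whenever $(r-i)(s-j)>0$, each original $X_p$ has the final variable in position $p$ as its leading term. The leading term of $D$ is thus the product of the diagonal variables, all of which are among the $t_s$. Comparing degrees, $D$ equals this product.

(b) Over $\QQ(v)$, the rescaling torus permutes the finitely many $H$-primes of $A'$, and so fixes each of them. Hence $I_wA'$ is graded by the exponents of the $t_s$. Modulo $I_wA'$, any rescaling of $u_w$ has the same degree as $u_w$ and, by \eqref{normal}, the same commutation rule. It is therefore a multiple of $u_w$. This proves (b) over $\QQ(v)$.

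Over $\bbA$, the ring $R_w$ is torsionfree, since $R_w\otimes\bbA[\Lambda]$ is a localization of the free module $\Rtil_w$. Hence $A'/I_wA'$ is torsionfree, and (b) holds over $\bbA$.
\end{proof}

\begin{lemma}\label{matodd}
If $q$ has odd order $\ell$, the gluing formula holds for $B$.
\end{lemma}

\begin{proof}
Let $P\in\spec_JB$. The ideal $JA'$ is prime, and so is its contraction to $\Oq(SL_N)$. By Proposition \ref{struct}(c), there is $w$ with $J_w\subseteq J$ and $v_w\notin J$. As $v_w$ is homogeneous, $v_w\notin P$. We verify the hypotheses of Proposition \ref{CH} for $R=B/J_w$ and its normal element $v_w$.

The ring $R'=A'/I_wA'$ is a localization of $R_w[D^{\pm1}]$. So it is a PI domain and a maximal order. The trace ring of $R$ is stable under conjugation by the $t_s$. Together with the $t_s^{\pm1}$, it generates a module-finite overring of $R'$, which must equal $R'$. Thus $R$ equals its trace ring. Since $v_w^\ell$ is central, $S=R[v_w^{-1}]$ is finite over its center.

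Let $\fra$ be an $\ell$-graded ideal of $S$, and put $S'=R'[u_w^{-1}]$. The ideal $\fra S'$ is $\ell$-graded. It is also graded by the degree in row $N$, which vanishes on $B$. Its contraction to $S_w[D^{\pm1}]$ is therefore extended from an $\ell$-graded ideal of $S_w$. For $SL_N$ we have $X_0=\ell X$. So by Proposition \ref{central}, $\fra S'$ is generated by sums of central elements
$$y\,t_d^{n_d}\cdots t_1^{n_1},\qquad 0\ne y\in S\text{ homogeneous},$$
with degrees in $\ell Y$.

Commuting such an element with $t_1$ gives $2n_1\equiv0\pmod\ell$. Thus $t_1^{n_1}$ is central, with degree in $\ell Y$, and may be removed. Repeating with $t_2,\dots,t_d$ shows that $y$ is central. Taking coefficients of the generators, we see that $\fra$ is centrally generated. By Lemma \ref{azu}, $S$ is Azumaya.
\end{proof}

\begin{lemma}\label{matgen}
If $q$ is not a root of unity, the gluing formula holds for $B$.
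\end{lemma}

\begin{proof}
Let $J$ be an $H$-prime of $B$ and $R=B/J$. Then $R'=A'/JA'$ is a localization of $R_w[D^{\pm1}]$ for some $w$. We claim that for each nonzero homogeneous $z\in Z(B_J)$, there is $c\in\calC_w$ with $zR'=cR'$.

This suffices. By Proposition \ref{struct}(b) and exactness of localization, the spaces $zR'$ then generate a distributive lattice. So do their components $zR$ of degree zero in the $t_s$, and Proposition \ref{distrib} applies.

For a $Y$-graded domain $C$, call a nonzero homogeneous $y\in\Fract C$ \emph{admissible} if there is $\mu\in Y$ such that
$$\mu\equiv\deg y\pmod{2Y}\qquad\text{and}\qquad yx=q^{\mu\cdot\deg x}xy$$
for all homogeneous $x\in C$.

First, $z$ is admissible for $R$. By \cite{Cau,Cau2}, $\Fract R$ is the quotient ring of a quantum torus with generators $T_p$ of degree $\varepsilon_p$, for $p$ in some set $\Pi$. For $p\ne p'$ they satisfy $T_pT_{p'}=q^{\pm\varepsilon_p\cdot\varepsilon_{p'}}T_{p'}T_p$. The center of $\Fract R$ is the fraction field of the span of the central monomials, and these have distinct degrees. So $z$ is a multiple of a central monomial, and $\deg z\cdot\varepsilon_p$ is even for $p\in\Pi$. View $\Pi$ as the edge set of a bipartite graph on rows and columns. The coordinates of $\deg z$ have constant parity on each component. Let $\mu$ be $1$ on the rows and $-1$ on the columns of the odd components, and $0$ elsewhere. Then $\mu\cdot\varepsilon_p=0$ for $p\in\Pi$, as required.

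Next, suppose that $y$ is admissible for $C$, with vector $\mu$. Adjoin $t^{\pm1}$ of degree $\varepsilon=\varepsilon_p$, with $tx=q^{\delta\varepsilon\cdot\deg x}xt$ and $\delta=\pm1$. The number $r=-\frac12\varepsilon\cdot(\deg y+\delta\mu)$ is an integer. Checking on $C$ and on $t$ shows that $yt^r$ is admissible for $C[t^{\pm1}]$, with vector $\mu+\delta r\varepsilon$. By Lemma \ref{delete}(a), we obtain an element $y$, admissible for $R'$, with $yR'=zR'$.

Extend the form of Section \ref{cells} to $Y$ by $\langle(\nu,\lambda),(\nu',\lambda')\rangle=\lambda\cdot\lambda'-\nu\cdot\nu'$. For each $\kappa\in\ZZ^N$, the group generated by $\calC_w$ and $D$ contains elements $c^\pm_\kappa$ of degree $(w_\pm\kappa,\kappa)$ that satisfy \eqref{normal}. Let $\lambda$ and $\mu_2$ be the column parts of $\deg y$ and of its vector $\mu$. Then $\kappa_\pm=(\lambda\mp\mu_2)/2$ lie in $\ZZ^N$. The element $y'=y\,(c^+_{\kappa_+}c^-_{\kappa_-})^{-1}$ has a degree of the form $(\nu',0)$, and satisfies
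$$y'x=q^{\langle(\mu',0),x\rangle}xy'$$
for some $\mu'\in\ZZ^N$. Comparing with \eqref{normal} for all $x=c^+_\kappa$ gives $\mu'=\nu'$. Comparing for all $x=c^-_\kappa$ gives $\mu'=-\nu'$. So $y'$ is central of degree zero, hence a scalar. Since $D$ is a unit of $R'$, the claim follows.
\end{proof}

\begin{theorem}\label{matrices}
If $m=1$ or $n=1$, the gluing formula holds for $\Oq(M_{m,n})$ for every $q\in\kx$. If $m,n\ge2$, it holds if and only if $q$ is not a root of unity of even order at least $4$.
\end{theorem}

\begin{proof}
Proposition \ref{scalar} applies if $m=1$ or $n=1$. It also applies if $q=-1$, since then $X_pX_{p'}=(-1)^{\varepsilon_p\cdot\varepsilon_{p'}}X_{p'}X_p$. The other positive cases are Lemmas \ref{matodd} and \ref{matgen}. For $m,n\ge2$, the algebra $\Oq(M_2)$ is a graded factor of $\Oq(M_{m,n})$, so Example \ref{m2} gives the negative cases.
\end{proof}

\end{document}
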